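\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Lext}{\mathcal{L}'^{,\mathrm{ext}}}
\newcommand{\Sext}{S^{\mathrm{ext}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\yk}{y^{(k)}}
\newcommand{\ybk}{\tilde{y}^{(k)}}
\newcommand{\Qrel}{Q_3^{\mathrm{rel}}}
\newcommand{\Elim}{E_{\mathrm{lim}}}
\newcommand{\cfrc}{c_{\mathrm{frac}}^{(k)}}
\newcommand{\zf}{\mathfrak{z}}
\newcommand{\md}{\,\mathrm{d}}
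\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}

\begin{document}
\title{A short derivation of the continuum model for brittle nanowires from chains of atomic layers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schmidt and Zeman obtained a theory of rods that bend, twist, kink and break as a $\Gamma$-limit of atomistic energies. We give a short and self-contained proof which treats the rod as a chain of atomic layers. It uses no blow-up, no geometric rigidity theorem and no prior result on elastic rods. The lower bound is proved in its original generality. The upper bound needs a correction, since a counterexample shows it to be false under the standing hypotheses alone. We prove it, along with the accompanying $L^\infty$ estimate, under the condition on the interaction range that Schmidt and Zeman introduced for that estimate. We also determine exactly when it holds without this condition.
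\end{abstract}

\section{Introduction}

A ceramic wire that is only a few atoms thick can be bent through a large angle before it snaps. A model of such a wire has to weigh the energy of bending and torsion against the cost of breaking finitely many bonds. Schmidt and Zeman \cite{SZa} derived a model of this kind by $\Gamma$-convergence. Its energy is a Kirchhoff rod functional plus a sum over cracks and kinks, each weighted by an asymptotic cell formula. The aim of this article is an elementary proof of their main result, \cite[Theorem~4.1]{SZa}.

Three bodies of earlier work bear on the problem.
\begin{enumerate}
\item[(a)] \emph{Thin elastic bodies.} Mora and M\"uller \cite{MM} derived the bending-torsion theory of rods using the rigidity estimate of Friesecke, James and M\"uller \cite{FJM}. An atomistic version is in \cite{SZb}.
\item[(b)] \emph{Chains.} Boundary layer formulas for the cost of a crack in a chain of atoms appear in \cite{BC,SSZ}. Bending energies are obtained from polygonal curves in \cite{EGW,DHJ}.
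\item[(c)] \emph{Thin bodies that break.} Continuum derivations are available for planar beams \cite{S17} and for rods with voids \cite{FKZ}.
\end{enumerate}
The only proof of the theorem known to us is the original one (see also the thesis \cite{Zem}). It imports the elastic theory from \cite{SZb}. Its lower bound goes through the blow-up method of \cite{FM} and a comparison of two cell formulas. Its upper bound goes through a rigidification procedure, a transfer between lattices, and an approximation by smooth rods.

\medskip
\textbf{A correction.} The theorem cannot be proved exactly as it is stated. It asserts that recovery sequences exist under hypotheses (W1)--(W7), recalled below, and it invokes the range condition (W9) only for an additional $L^\infty$ bound. Example~\ref{ex:main} satisfies (W1)--(W7) and has no $\Gamma$-limit. The gap lies in the proof of \cite[Proposition~6.2]{SZa}. There a competitor is rescaled by a ratio of two lattice constants. This multiplies its jump by the same ratio, which need not tend to $1$.

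Our Theorem~\ref{thm:main} contains the lower bound under (W1)--(W7) and the upper bound, with the $L^\infty$ estimate, under (W9). It also gives a necessary and sufficient condition for the upper bound without (W9). So the proof covers every case in which the original assertion is true. Remark~\ref{rem:conv} records three smaller points about how the statement is to be read. All statements and numbers quoted from \cite{SZa} refer to the arXiv version of August 2022.

\medskip
\textbf{The proof.} The cross section has finitely many atoms, so the rod is a chain whose links lie in a fixed finite-dimensional space. Three observations then suffice.
\begin{enumerate}
\item One algebraic identity, \eqref{eq:strain}, gives both elastic bounds. It applies directly to $H^1$ frames, so a limit of finite energy is never smoothed.
\item Replacing a single layer on each side of a crack turns a deformation into a competitor for the cell formula. No auxiliary formula is needed.
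\item To build a crack at lattice spacing $1/k$, we take a competitor at a far smaller spacing $1/K$. Its unbroken parts are practically rigid at spacing $1/k$, so each of them can be collapsed to one slice. What remains has a bounded number of atoms.
\end{enumerate}
Several ideas are borrowed. From \cite{SZa} come the distinction between intact and broken slices, the cutting at slices of low energy, the removal of unbroken segments, the use of monotonicity in $k$, and the relocation of distant clusters of atoms. Piecewise constant rotations and the ansatz with correctors go back to \cite{FJM,MM} and, on lattices, to \cite{SZb}. No theorem from these papers enters our proof.

Section~2 rewrites the model in terms of layers, and Section~3 extracts the limiting frame. The theorem is stated in Section~4 and proved in Sections~5 and~6. Section~7 contains the counterexamples, and Section~8 some closing comments.

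\medskip
\textbf{Notation.} Norms on finite-dimensional spaces are Euclidean. A rigid motion $g=(R,c)$ is the map $\xi\mapsto R\xi+c$ with $R\in\SO$. The constants $C,\kappa>0$ may change from line to line. They may depend on the model, on the limit under consideration and on an energy bound, but never on $k$.

\section{Model assumptions and preliminaries}

\subsection{Atomic lattice and discrete strains}

Fix $L>0$ and a finite nonempty set $\cL'\subset(\frac12+\Z)^2$. The cross section $S$ is the interior of the union of the closed unit squares centred in $\cL'$, and it is assumed to be connected. Put $\cL=\bar S\cap\Z^2$ and $n=\lfloor kL\rfloor$. A deformation is a map $\yk\colon\frac1k(\{0,\dots,n\}\times\cL)\to\R^3$.

A \emph{layer} is an element of $X=(\R^3)^{\cL}$, a \emph{slice} is a pair of layers, and a \emph{chain} is a finite sequence of layers. We identify $\yk$ with the chain
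\[
Y_j(x')=k\,\yk(j/k,x'/k),\qquad 0\le j\le n,
\]
whose slices are $P_j=(Y_j,Y_{j+1})$. Matrices and rigid motions act atom by atom, and vectors are regarded as constant layers. The reference layer is $Z(x')=(0,x')^\top$ and the reference slice is $P_*=(Z,Z+e_1)$. Set
\[
\delta(P)=\min_g|P-gP_*|.
\]
A minimizing rigid motion is called a \emph{frame} of $P$. In a chain we write $\delta_j=\delta(P_j)$, with $\delta_j=0$ if there is no slice $j$. Unless stated otherwise, $g_j=(R_j,c_j)$ is a frame of $P_j$.

Let $\bar\Id=(\zf^1|\cdots|\zf^8)$ list the points of $\{\pm\frac12\}^3$. A \emph{cell} is the matrix $\vec y\in\R^{3\times8}$ of the deformed corners of a lattice cube, and $d(\vec y)=\min_g|\vec y-g\bar\Id|$. This is the distance of its discrete gradient from $\SO\bar\Id$.

We need only the following form of rigidity.
\begin{enumerate}
\item[(R)] If two rigid motions differ by at most $\e$ at the corners of a unit square, then their rotations differ by at most $C\e$. Hence the motions differ by at most $C\e$ at any bounded distance from the square.
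\end{enumerate}
To see this, compare the images of two edges and their cross product. Since $S$ is connected, any two cells of a slice are joined through common faces. Applying (R) to these faces, and to the common layer of two consecutive slices, gives
\begin{equation}\label{eq:rig}
\delta(P)\le C\max\{d(\vec y);\ \vec y\text{ a cell of }P\},\qquad |R_{j+1}-R_j|\le C(\delta_j+\delta_{j+1}).
\end{equation}

Now let $g_j=(R_j,c_j)$ be arbitrary rigid motions and write $Y_j=g_j(Z+\alpha_j/k)$ with $\alpha_j\in X$. Put
\[
A_j=kR_j^\top(R_{j+1}-R_j),\qquad \gamma_j=k\bigl(R_j^\top(c_{j+1}-c_j)-e_1\bigr).
\]
Computing $g_j^{-1}Y_{j+1}$ yields the identity
\begin{equation}\label{eq:strain}
P_j=g_j\bigl(P_*+\tfrac1kV_j\bigr),\qquad V_j=\bigl(\alpha_j,\ R_j^\top R_{j+1}\alpha_{j+1}+\gamma_j+A_jZ\bigr).
\end{equation}

\subsection{Interpolation and extension of deformations}

Let $\Lext=\cL'+\{-1,0,1\}^2$ and $\Sext=S+(-1,1)^2$. Ghost atoms are added so that all cells over $\Lext$ are defined in the slices $j=-1,\dots,n$. They carry no energy and serve only to express convergence. We allow any extension for which
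\begin{equation}\label{eq:ext}
d(\vec y)\le C(\delta_{j-1}+\delta_j+\delta_{j+1})\quad\text{for all cells $\vec y$ of the extended slice $j$}.
\end{equation}
The scheme of \cite{SZa} has this property; see \cite[Remark~2.1]{SZb}. So does \emph{affine extrapolation}, being linear and exact on rigid motions. It extends each layer by the affine function of $x'$ that agrees with it at three fixed non-collinear atoms, and then sets $Y_{-1}=2Y_0-Y_1$ and $Y_{n+1}=2Y_n-Y_{n-1}$.

Assign to the centre of every face and of every cube the mean of its corner values, and interpolate affinely on the resulting 24 simplices per cube. Call the result $\hat y$. Set $\ybk(x)=\frac1k\hat y(kx_1,x')$ and $\nabla_k=(\partial_1|k\partial_2|k\partial_3)$. For $t\in(0,L)$ let $j(t)=\min\{\lfloor kt\rfloor,n-1\}$.

\begin{lemma}\label{lem:int}
Let $j=j(x_1)$, let $g=(R,c)$ be any rigid motion, and put $\e=|P_j-gP_*|+\delta_{j-1}+\delta_{j+1}$. Then, for almost every $x\in(0,L)\times\Sext$,
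\[
|\nabla_k\ybk(x)-R|\le C\e,\qquad |k\ybk(x)-c|\le C(1+\e).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:ext}, the cells of the extended slice $j$ have $d\le C\e$, and so do those of slice $n$ if $j=n-1$. They are joined through faces. By (R), all their corners lie within $C\e$ of the positions given by $g$. The interpolation is linear and reproduces affine maps, so the estimates follow.
\end{proof}

\subsection{Energy}

The energy $E^{(k)}(\yk)$ has two parts. Each cell over $x'\in\Lext$ in the slices $0,\dots,n-1$ contributes $W^{(k)}_{\rm tot}(x',\vec y)$. For $x'\in\cL'$ this function does not depend on $x'$ and is denoted by $W^{(k)}_{\rm cell}$; the other $x'$ give surface terms. Each cell of the slices $-1$ and $n$ contributes an end term $W^{(k)}_{\rm end}$, which may depend on the position of the cell. All these cell energies take values in $[0,\infty]$. The standing hypotheses of \cite{SZa} are as follows.
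\begin{enumerate}
\item[(W1)] The cell energies are invariant under rigid motions.
\item[(W2)] They vanish at $\bar\Id$.
\item[(W3)] There are a function $W_0$ and numbers $\cfrc\searrow0$, with $k(\cfrc)^2$ tending to a finite positive limit, such that $d(\vec y)\le\cfrc$ implies $W^{(k)}_{\rm tot}(x',\vec y)=W_0(x',\vec y)$ and $W^{(k)}_{\rm end}(\vec y)\le Cd(\vec y)^2$.
\item[(W4)] $kW^{(k)}_{\rm tot}$ is nondecreasing in $k$.
\item[(W5)] For $x'\in\cL'$, $W_0$ is independent of $x'$ and $W_0\ge\kappa d^2$. If $d(\vec y)>\cfrc$, then $W^{(k)}_{\rm cell}(\vec y)\ge\bar c_1^{(k)}>0$, where $k\bar c_1^{(k)}$ has a finite positive limit.
\item[(W6)] The cell energies are Borel, and $W_0(x',\cdot)$ is $C^2$ near $\SO\bar\Id$.
\item[(W7)] The cell energies do not depend on the positions of ghost atoms.
\end{enumerate}
We do not need the optional bound (W8), which says that all cell energies are at most $C/k$. The following condition is assumed only where we say so.
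\begin{enumerate}
\item[(W9)] There are $M_k\to0$ with $kM_k\to\infty$ and the following property. Split the corners of a cell into groups and move each group rigidly. If different groups are at distance at least $kM_k$ both before and after the move, then the cell energy changes by at most $C/(k^2M_k)$.
\end{enumerate}

By (W7) we can define the energies of a slice and of a chain by
\[
w_k(P)=k\sum_{x'\in\Lext}W^{(k)}_{\rm tot}(x',\vec y(x')),\qquad \cE_k(Y)=\sum_jw_k(P_j),
\]
where $\vec y(x')$ is the cell of $P$ over $x'$. Thus $kE^{(k)}(\yk)$ is $\cE_k(Y)$ plus nonnegative end terms. The function $w_k$ is invariant under rigid motions and nondecreasing in $k$.

Let $Q_{\rm tot}(x',\cdot)\ge0$ be the Hessian form of $W_0(x',\cdot)$ at $\bar\Id$. For $V\in X^2$ put
\[
q(V)=\sum_{x'\in\Lext}Q_{\rm tot}(x',\vec V(x')).
\]
The values given to $V$ at ghost atoms do not matter here.

\begin{lemma}\label{lem:slice}
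There are $\theta>0$ and $\omega_k\to0$ such that
\begin{align}
w_k(P)&\ge\kappa\min\{k\delta(P)^2,1\}&&\text{for all }P,\label{eq:low}\\
w_k(P)&\le Ck\delta(P)^2&&\text{if }k\delta(P)^2\le\theta,\label{eq:up}\\
\bigl|kw_k(P_*+\tfrac1kV)-\tfrac12q(V)\bigr|&\le\omega_k|V|^2&&\text{if }|V|^2\le\theta k.\label{eq:taylor}
\end{align}
\end{lemma}
\begin{proof}
By (W3) and (W5), $kW^{(k)}_{\rm cell}\ge\kappa\min\{kd^2,1\}$. With \eqref{eq:rig} this gives \eqref{eq:low}. Choose a small $\theta\le\inf_kk(\cfrc)^2$ and put $V=0$ at ghost atoms. If $|V|^2\le\theta k$, then every cell of $P_*+V/k$ has $d\le\cfrc$. Hence
\[
kw_k(P_*+V/k)=k^2\sum_{x'}W_0\bigl(x',\bar\Id+\vec V(x')/k\bigr).
\]
Taylor expansion at the minimum point $\bar\Id$ gives \eqref{eq:taylor}, and \eqref{eq:up} follows by (W1).
\end{proof}

A slice is \emph{$k$-intact} if $k\delta(P)^2\le\theta$, and \emph{$k$-broken} otherwise. By \eqref{eq:low}, every chain satisfies
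\begin{equation}\label{eq:count}
\#\{k\text{-broken slices}\}+k\sum_{P_j\ k\text{-intact}}\delta_j^2\le C\,\cE_k(Y).
\end{equation}

\subsection{Piecewise Sobolev functions}

A function on $(0,L)$ is piecewise $H^m$ if it is $H^m$ on each interval of a finite partition. A \emph{limit triple} $(y,d_2,d_3)$ consists of a piecewise $H^1$ map $y\colon(0,L)\to\R^3$ and $d_2,d_3\in L^2((0,L);\R^3)$. We write $\yk\to(y,d_2,d_3)$ if $\ybk\to y$ in $L^2((0,L)\times\Sext)$ and there is a finite set $F$ such that
\[
k\partial_s\ybk\to d_s\quad\text{in }L^2(I\times\Sext),\quad s=2,3,
\]
for all compact intervals $I\subset(0,L)\setminus F$.

The triple belongs to the admissible class $\cA$ if $R=(y'|d_2|d_3)$ is piecewise $H^1$ with values in $\SO$. In that case $J$ denotes the finite set of points where $y$ or $R$ jumps, and
\[
D_\sigma=\bigl(y(\sigma+)-y(\sigma-),\,R(\sigma-),\,R(\sigma+)\bigr),\qquad\sigma\in J.
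\]

\section{Compactness}

For a quantity $a_j$ attached to the slices, $a^{(k)}$ denotes the step function $t\mapsto a_{j(t)}$. Let $\bar R^{(k)}$ be the piecewise affine function with $\bar R^{(k)}(j/k)=R_j$.

\begin{prop}\label{prop:comp}
Let $\yk\to(y,d_2,d_3)$ with $kE^{(k)}(\yk)\le C$, possibly along a subsequence. Then $(y,d_2,d_3)\in\cA$, and $R^{(k)}\to R$ and $c^{(k)}/k\to y$ in measure.

Moreover, every subsequence has a further subsequence and a finite set $\Sigma\supset J$ with the following property. On each compact interval $I\subset(0,L)\setminus\Sigma$, all slices are $k$-intact for large $k$, and $\bar R^{(k)}\rightharpoonup R$ in $H^1(I)$.
\end{prop}
\begin{proof}
By \eqref{eq:count} we can pass to a subsequence along which the positions $j/k$ of the broken slices accumulate only in a finite set $\Sigma$. Add to $\Sigma$ the set $F$ and the jump points of $y$. Near $I$ all slices are eventually intact, so \eqref{eq:rig} and \eqref{eq:count} give
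\[
\int_I|(\bar R^{(k)})'|^2\md t\le Ck\sum_{P_j\ k\text{-intact}}\delta_j^2\le C,
\]
with $C$ independent of $I$. By Lemma~\ref{lem:int}, $\nabla_k\ybk-R^{(k)}$ and $\ybk-c^{(k)}/k$ tend to zero uniformly on $I\times\Sext$. Hence $c^{(k)}/k\to y$ in $L^2(I)$, and every weak $H^1(I)$ limit point of $\bar R^{(k)}$ equals $(y'|d_2|d_3)=R$. The convergence is also uniform on $I$, so $R$ takes values in $\SO$.

Since the bound does not depend on $I$, the map $R$ is $H^1$ on each component of $(0,L)\setminus\Sigma$. The convergences in measure hold along a subsequence of every subsequence, and therefore along the given sequence.
\end{proof}

\section{Main result}

For a skew-symmetric matrix $A$ define
\begin{equation}\label{eq:Qrel}
\Qrel(A)=\min_{\alpha\in X,\ \gamma\in\R^3}q(\alpha,\ \alpha+\gamma+AZ).
\end{equation}
As $q$ is positive semidefinite, there is a minimizer that depends linearly on $A$.

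A \emph{block} is a chain $B=(B_0,\dots,B_N)$, $N\ge1$, whose end layers are rigid:
\[
B_0=R^-Z+c^-,\qquad B_N=R^+Z+c^+,\qquad R^\pm\in\SO.
\]
Its length is $N(B)=N$, and its data are $D_k(B)=\bigl((c^+-c^-)/k,\,R^-,\,R^+\bigr)$. For $D\in\R^3\times\SO^2$ the cell formula is
\begin{equation}\label{eq:phi}
\ph(D)=\inf\Bigl\{\liminf_{m\to\infty}\cE_{k_m}(B^m);\ k_m\to\infty,\ N(B^m)=o(k_m),\ D_{k_m}(B^m)\to D\Bigr\}.
\end{equation}
The limit energy is $+\infty$ outside $\cA$, and on $\cA$ it is
\[
\Elim(y,d_2,d_3)=\frac12\int_0^L\Qrel(R^\top R')\md t+\sum_{\sigma\in J}\ph(D_\sigma).
\]

We call $D$ \emph{attainable} if for all large $k$ there are blocks $B^{(k)}$ with $c^-=0$ such that
\begin{equation}\label{eq:att}
N(B^{(k)})=o(k),\qquad D_k(B^{(k)})\to D,\qquad \cE_k(B^{(k)})\to\ph(D),\qquad \sum_j|B^{(k)}_j|^2=o(k^3).
\end{equation}
So the infimum in \eqref{eq:phi} is reached along all $k$, by blocks that are negligible in $L^2$. A \emph{recovery sequence} is a sequence $\yk\to(y,d_2,d_3)$ with $kE^{(k)}(\yk)\to\Elim(y,d_2,d_3)$.

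\begin{thm}\label{thm:main}
Assume \textup{(W1)--(W7)} and let $(y,d_2,d_3)$ be a limit triple.
\begin{enumerate}
\item[\textup{(i)}] If $\yk\to(y,d_2,d_3)$, then $\liminf_{k\to\infty}kE^{(k)}(\yk)\ge\Elim(y,d_2,d_3)$.
\item[\textup{(ii)}] If \textup{(W9)} holds, there is a recovery sequence with
\[
\|\yk\|_{\ell^\infty}\le\|y\|_{L^\infty}+CM_k.
\]
In particular, if $\|y\|_{L^\infty}\le M$, $\zeta_k>0$ and $\zeta_k/M_k\to\infty$, one can arrange $\|\yk\|_{\ell^\infty}\le M+\zeta_k$ for all $k$.
\item[\textup{(iii)}] Whether or not \textup{(W9)} holds, a recovery sequence exists if and only if $\Elim(y,d_2,d_3)=\infty$ or $D_\sigma$ is attainable for every $\sigma\in J$.
\end{enumerate}
\end{thm}

\begin{rem}
The functional $\Elim$ is the one in \cite{SZa}. In \cite[(4.1)]{SZa} the form $Q_{\rm tot}(x',\cdot)$ is evaluated at the matrix whose $i$-th column is
\[
\zf^i_1\bigl(A(0,x'+(\zf^i)')^\top+\gamma\bigr)+\alpha\bigl(x'+(\zf^i)'\bigr),
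\]
up to a vector independent of $i$, which $Q_{\rm tot}$ ignores. The sum over $x'$ is therefore $q\bigl(\alpha-\frac12(\gamma+AZ),\alpha+\frac12(\gamma+AZ)\bigr)$. A shift of $\alpha$ gives \eqref{eq:Qrel}.

In atomic units, the competitors in \cite[(5.3)]{SZa} are chains indexed by $|j|\le\lceil r_mk_m\rceil$, where $r_m\searrow0$ and $r_mk_m\to\infty$. Their interpolations equal $\xi\mapsto R^m_\pm\xi+k_my^m_\pm$ for $\frac34r_mk_m\le\pm\xi_1\le r_mk_m$, with $R^m_\pm\to R^\pm$ and $y^m_+-y^m_-\to u$. The layers with $|j|\le\lfloor r_mk_m\rfloor$ form blocks that compete in \eqref{eq:phi} for $D=(u,R^-,R^+)$. Conversely, blocks as in \eqref{eq:phi} can be translated and prolonged rigidly on both sides at no cost. They then compete in \cite[(5.3)]{SZa} with $r_m=2\sup_{l\ge m}(N(B^l)+\sqrt{k_l})/k_l$. The upper limit used there and our lower limit give the same infimum, by passing to subsequences.
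\end{rem}

\begin{rem}\label{rem:conv}
Three conventions should be made explicit.
\begin{enumerate}
\item[(a)] In \cite{SZa} the crack energy is written as a function of $u$ and $(R^-)^{-1}R^+$. Frame indifference alone gives a function of $(R^-)^{-1}u$ and $(R^-)^{-1}R^+$, so we keep all three arguments. Remark~\ref{rem:const} justifies the shorter notation under (W9).
\item[(b)] Our recovery sequences of finite energy converge with $F=J$. Thus the partition in the statement is understood to contain the kinks, as it does in the proof in \cite{SZa}. Example~\ref{ex:kink} shows that this is necessary.
\item[(c)] All arguments for finite energy work for every extension satisfying \eqref{eq:ext}. For the recovery of a limit of infinite energy we choose affine extrapolation. This choice affects neither the real atoms nor the energy.
\end{enumerate}
\end{rem}

\section{Proof of the lower bound}\label{sec:low}

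Let $\yk\to(y,d_2,d_3)$. To prove Theorem~\ref{thm:main}(i) we may pass to a subsequence that realizes the lower limit, and we may assume that its energy is bounded. Then Proposition~\ref{prop:comp} applies.

\subsection{First step -- cracks and kinks}

Fix $\sigma\in J$ and put
\[
h_k(t)=w_k(P_{j(t)})+|R^{(k)}(t)-R(t)|+|c^{(k)}(t)/k-y(t)|.
\]
The first term has integral at most $C/k$, so $h_k\to0$ in measure. Choose $\rho_k\to0$ with $\rho_k\ge1/k$ and $|\{h_k>\rho_k\}|<\rho_k$. For large $k$ there are points $t^\pm$ with
\[
\rho_k<\pm(t^\pm-\sigma)<2\rho_k,\qquad h_k(t^\pm)\le\rho_k.
\]
Let $a=j(t^-)$ and $b=j(t^+)$, and consider the block
\[
B_\sigma^{(k)}=\bigl(g_aZ,\ Y_{a+1},\dots,Y_b,\ g_b(Z+e_1)\bigr).
\]
Its length is $o(k)$, and $D_k(B^{(k)}_\sigma)\to D_\sigma$. By \eqref{eq:low}, $k\delta_a^2+k\delta_b^2\le C\rho_k$. Replacing the two outer layers has not increased $\delta$ on the end slices, so these cost at most $C\rho_k$ by \eqref{eq:up}. Together with \eqref{eq:phi} this gives
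\begin{equation}\label{eq:jump}
\cE_k(B^{(k)}_\sigma)\le\sum_{j=a}^bw_k(P_j)+o(1),\qquad\liminf_{k\to\infty}\cE_k(B_\sigma^{(k)})\ge\ph(D_\sigma).
\end{equation}

\subsection{Second step -- elastic part}

We claim that
\begin{equation}\label{eq:rest}
\liminf_{k\to\infty}\Bigl(kE^{(k)}(\yk)-\sum_{\sigma\in J}\cE_k(B_\sigma^{(k)})\Bigr)\ge\frac12\int_0^L\Qrel(R^\top R')\md t.
\end{equation}
With \eqref{eq:jump}, this proves Theorem~\ref{thm:main}(i).

Pass to a subsequence that realizes the lower limit in \eqref{eq:rest}, and take $\Sigma$ from Proposition~\ref{prop:comp}. Let $I$ be a finite union of compact intervals in $(0,L)\setminus\Sigma$. Apply \eqref{eq:strain} with the frames $g_j$, so that $|V_j|=k\delta_j$.

By \eqref{eq:count}, $V^{(k)}$ and hence $\alpha^{(k)}$ are bounded in $L^2$ on a neighbourhood of $I$. Furthermore,
\[
A^{(k)}=(R^{(k)})^\top(\bar R^{(k)})'\rightharpoonup R^\top R'\quad\text{in }L^2(I),
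\]
and $R_j^\top R_{j+1}\to\Id$ uniformly there. So \eqref{eq:strain} also bounds $\gamma^{(k)}$ in $L^2(I)$. Along a subsequence, $\alpha^{(k)}\rightharpoonup\alpha$ and $\gamma^{(k)}\rightharpoonup\gamma$. A shift by $1/k$ does not change weak limits, and therefore
\[
V^{(k)}\rightharpoonup V=(\alpha,\ \alpha+\gamma+R^\top R'Z)\quad\text{in }L^2(I).
\]
By \eqref{eq:taylor} and the convexity of $q$,
\[
\liminf_{k\to\infty}\sum_{j\in j(I)}w_k(P_j)\ge\liminf_{k\to\infty}\frac12\int_Iq(V^{(k)})\md t\ge\frac12\int_Iq(V)\md t\ge\frac12\int_I\Qrel(R^\top R')\md t.
\]
For large $k$, these slices and the ranges $a\le j\le b$ of the different $\sigma\in J$ are mutually disjoint. Use the first inequality in \eqref{eq:jump} and let $I$ exhaust $(0,L)\setminus\Sigma$ to obtain \eqref{eq:rest}.\qed

\section{Proof of the upper bound}

A recovery sequence will be a concatenation of blocks, one for each jump and one for each elastic piece.

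\subsection{Analysis of the cell formula}

\begin{prop}\label{prop:crack}
Assume \textup{(W9)}, and let $D=(u,R^-,R^+)$ satisfy $\ph(D)<\infty$. For all large $k$ there is a block $B^{(k)}$ with $c^-=0$ such that
\[
N(B^{(k)})\le C,\qquad |D_k(B^{(k)})-D|\le CM_k,\qquad \cE_k(B^{(k)})\le\ph(D)+o(1),
\]
and all its atoms lie within $CkM_k$ of $\{0,ku\}$. In particular, $D$ is attainable.
\end{prop}
\begin{proof}
Fix a large $k$. By \eqref{eq:phi} there are $K\ge k$ and a block $Y=(Y_0,\dots,Y_N)$ with
\[
N\le K/k^2,\qquad |D_K(Y)-D|\le1/k,\qquad\cE_K(Y)\le\ph(D)+1/k.
\]
By \eqref{eq:count}, at most $C$ of its slices are $K$-broken. By \eqref{eq:count} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:small}
\sum_{P_j\ K\text{-intact}}\delta_j\le C\sqrt{N/K}\le C/k.
\end{equation}

\emph{Step 1: collapsing the intact parts.} Treat the maximal runs $P_a,\dots,P_b$ of $K$-intact slices from right to left. For each run, delete the layers $Y_{a+1},\dots,Y_b$ and apply $g_ag_b^{-1}$ to all later layers. The run becomes the single slice $(Y_a,\,g_ag_b^{-1}Y_{b+1})$. Comparison with $g_aP_*$ shows that this slice has $\delta\le\delta_a+\delta_b\le C/k$. Hence its energy $w_k$ is at most $C/k$, by \eqref{eq:up}. Also, $|R_aR_b^\top-\Id|\le C/k$ by \eqref{eq:rig} and \eqref{eq:small}.

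There are at most $C$ runs. The broken slices have only been moved rigidly, and $w_k\le w_K$ by (W4). We thus obtain a block $\hat Y$ with at most $C$ atoms, with end rotations within $C/k$ of $R^\pm$, and with
\[
\cE_k(\hat Y)\le\ph(D)+C/k.
\]

\emph{Step 2: restoring the jump.} Link two atoms of $\hat Y$ if they belong to a common slice and their distance is less than $kM_k$. Call the connected components of this graph clusters. There are at most $C$ clusters, and their diameters are at most $\rho=CkM_k$, where we take $C\ge1$. Each end layer is rigid, so it lies in a single cluster.

If $u\ne0$, the two end layers lie in different clusters. Otherwise a path of at most $C$ links joins them, and we can follow the same atoms in the original block $Y$. There, a link in a broken slice has length less than $kM_k$, and a link in a collapsed run has length at most $CN$. Hence
\[
K(|u|-1/k)\le C(kM_k+N)\le CK(M_k+k^{-2}),
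\]
which is impossible for large $k$.

Number the clusters $i=0,1,\dots$, beginning with that of the first layer. Translate cluster $0$ so that $c^-=0$. For $i\ge1$, translate cluster $i$ so that one of its atoms is at $4i\rho e_1$. We make one exception: if $u\ne0$, the cluster of the last layer is translated so that $c^+=ku$. Call the resulting block $B^{(k)}$. Since $\rho=o(k)$, different clusters are now at distance at least $kM_k$. The asserted bounds on the data and on the positions hold by construction.

Within a cell, atoms of different clusters were at distance at least $kM_k$ before the translations as well. In a surface cell we place the ghost corners on top of a real corner, as (W7) permits. Then (W9) applies to every cell, and $\cE_k$ changes by at most $C/(kM_k)=o(1)$.

Finally, \eqref{eq:phi} gives $\liminf_k\cE_k(B^{(k)})\ge\ph(D)$, so \eqref{eq:att} holds.
\end{proof}

\begin{rem}\label{rem:const}
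If $u\neq0$, Step~2 allows the two end clusters to be rotated and placed so as to produce any data $D'$. Hence $\ph(D')\le\ph(D)$. Under (W9) all cracks with $u\ne0$ therefore have the same cost, and no kink costs more. Also, $\ph(0,R^-,R^+)=\ph(0,\Id,(R^-)^{-1}R^+)$ by (W1).
\end{rem}

\subsection{Construction of recovery sequences}

\begin{lemma}\label{lem:el}
Let $R\in H^1((a,b);\SO)$ and $y'=Re_1$. Extend $R$ continuously by constants to $\R$, and extend $y$ so that $y'=Re_1$ still holds. There are blocks $(Y_j)$, indexed by $\lfloor ka\rfloor-1\le j\le\lceil kb\rceil$, and rigid motions $g_j=(R(j/k),c_j)$ such that the end layers equal $g_jZ$ and
\[
|c_j-ky(j/k)|\le C,\qquad\max_jk|P_j-g_jP_*|^2\to0,\qquad\cE_k(Y)\to\frac12\int_a^b\Qrel(R^\top R')\md t.
\]
\end{lemma}
\begin{proof}
Let $(\alpha(t),\gamma(t))$ be a minimizer in \eqref{eq:Qrel} that depends linearly on $A(t)=R^\top R'$. These functions are in $L^2(\R)$ and vanish outside $(a,b)$. Let $\alpha_j,\gamma_j$ be their means over $T_j=(\frac jk,\frac{j+1}k)$, and let $R_j=R(j/k)$. Start with $c_j=ky(j/k)$ at the first index and define
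\[
c_{j+1}=c_j+R_j(e_1+\gamma_j/k),\qquad Y_j=g_j(Z+\alpha_j/k).
\]
At both end indices $\alpha_j=0$, so this is a block. In step $j$ the difference $c_j-ky(j/k)$ changes by at most $\int_{T_j}(|R'|+|\gamma|)\md t$. It is therefore bounded.

We are in the situation of \eqref{eq:strain}, where $A_j$ is $R_j^\top$ times the mean of $R'$ over $T_j$. Means over the intervals $T_j$ converge in $L^2$, and $R$ is uniformly continuous. Hence the step function $V^{(k)}$ that equals $V_j$ on $T_j$ satisfies
\[
V^{(k)}\to V=(\alpha,\ \alpha+\gamma+AZ)\quad\text{strongly in }L^2(\R).
\]
In particular, $k|P_j-g_jP_*|^2=\int_{T_j}|V^{(k)}|^2\md t\to0$ uniformly in $j$. So \eqref{eq:taylor} applies to every slice and gives $\cE_k(Y)\to\frac12\int q(V)\md t$, which is the asserted limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)} and \textup{(iii)}]
\emph{Step 1: concatenation.} Suppose that $\Elim(y,d_2,d_3)<\infty$ and that every $D_\sigma$ is attainable. For each component of $(0,L)\setminus J$ take the block from Lemma~\ref{lem:el}. For each $\sigma\in J$ take a crack block as in \eqref{eq:att}, translated by $ky(\sigma-)$. Let $\eta_k\to0$, $\eta_k\ge1/k$, bound the errors in the data of the crack blocks.

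Going from left to right, move each block rigidly so that its first layer coincides with the last layer of its predecessor, and identify these two layers. Before the moves, adjacent end layers had rotations differing by at most $C\eta_k$ and positions differing by at most $Ck\eta_k$. By induction over the finitely many blocks, the motions used have the form
\begin{equation}\label{eq:move}
\xi\mapsto O\xi+kv,\qquad|O-\Id|+|v|\le C\eta_k.
\end{equation}
The resulting chain has between $kL$ and $kL+o(k)$ slices. Its first $n+1$ layers define $\yk$. The indices within each elastic block are shifted by $o(k)$.

The first and last slices of $\yk$ belong to elastic blocks, so $k\delta_0^2+k\delta_{n-1}^2\to0$. Place the ghost corners of the end cells according to $g_0$ and $g_{n-1}$. Then (W3) and (W7) show that the end terms in $kE^{(k)}$ tend to zero. The energies of the blocks add up, so
\[
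\limsup_{k\to\infty}kE^{(k)}(\yk)\le\Elim(y,d_2,d_3).
\]

Let $U_k$ be the set of $t$ for which slice $j(t)$ or a neighbouring slice belongs to a crack block. This set shrinks to $J$. By Lemmas~\ref{lem:int} and~\ref{lem:el} and \eqref{eq:move}, $\ybk$ is uniformly bounded for $x_1\notin U_k$. For the same reasons, $\ybk\to y$ and $\nabla_k\ybk\to R$ uniformly away from any neighbourhood of $J$. On $U_k$, Lemma~\ref{lem:int} with $g$ the identity gives
\[
\int_{U_k\times\Sext}|\ybk|^2\md x\le Ck^{-3}\sum_j(1+|Y_j|^2).
\]
Here $j$ runs over the $o(k)$ layers within three steps of a crack block. The right-hand side tends to zero by \eqref{eq:att}. Hence $\yk\to(y,d_2,d_3)$ with $F=J$, and by (i) this is a recovery sequence.

\emph{Step 2: the $L^\infty$ bound.} Under (W9) we use the blocks of Proposition~\ref{prop:crack} in Step~1, so that $\eta_k=CM_k$. Before the moves, every atom was within $CkM_k$ of the range of $ky$. By \eqref{eq:move} this remains true afterwards, and so $\|\yk\|_{\ell^\infty}\le\|y\|_{L^\infty}+CM_k$. For the finitely many $k$ where the construction is unavailable or $CM_k>\zeta_k$, put $\yk=0$.

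\emph{Step 3: infinite energy.} By (i), any convergent sequence is now a recovery sequence. If (W9) is not assumed, put $M_k=k^{-1/2}$ in this step. Since $kM_k\to\infty$, there are $C^1$ functions $d^k_s\to d_s$ in $L^2$ with $\|d_s^k\|_{C^1}\le kM_k$. Using one-sided values of $y$ at its jumps, set
\[
Y_j(x')=ky(j/k)+x_2d_2^k(j/k)+x_3d_3^k(j/k),
\]
and extend by affine extrapolation. Then $\ybk$ is bounded and converges to $y$ almost everywhere, and $|k\partial_s\ybk-d^k_s|\le CM_k$. The bound of Step~2 holds too. This completes the proof of (ii) and of sufficiency in (iii).

\emph{Step 4: necessity.} Let $\yk$ be a recovery sequence for a limit of finite energy. Section~\ref{sec:low} provides blocks $B^{(k)}_\sigma$ for all large $k$. By \eqref{eq:rest},
\[
\limsup_{k\to\infty}\sum_{\sigma\in J}\cE_k(B^{(k)}_\sigma)\le\sum_{\sigma\in J}\ph(D_\sigma).
\]
In view of \eqref{eq:jump}, each $\cE_k(B^{(k)}_\sigma)$ tends to $\ph(D_\sigma)$. By equivalence of norms on a cell, the inner layers of such a block satisfy
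\[
k^{-3}\sum_{j=a+1}^b|Y_j|^2\le C\int_{(a/k,(b+1)/k)\times S}|\ybk|^2\md x\to0.
\]
The end layers and $c^-$ are $O(k)$. After translation by $-c^-$, the blocks therefore satisfy \eqref{eq:att}.
\end{proof}

\section{Examples}

Condition (W9) is part of the framework of \cite{SZa}, where it is stated for the pair potentials of \cite[Example~7.1]{SZa}. The next two examples show why our theorem differs from a literal reading of the original. In both, $S=(0,1)^2$ and all surface and end terms vanish. A slice is then a single cell, and $\delta=d$.

\begin{example}[no $\Gamma$-limit without (W9)]\label{ex:main}
Let
\[
f(r)=4+\sin\log\log(3+r),\qquad W^{(k)}_{\rm cell}=\min\{d^2,f(d)/k\}.
\]
Hypotheses (W1)--(W8) hold with $W_0=d^2$ over $\cL'$, $\cfrc=\sqrt{3/k}$ and $\bar c_1^{(k)}=3/k$. We have $\liminf f(k)=3$ and $\limsup f(k)=5$. Moreover, $f(r_k)-f(k)\to0$ whenever $r_k/k$ has a finite positive limit.

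Fix $u\ne0$ and consider the limit $y(t)=te_1+u\mathbf 1_{\{t>L/2\}}$, $d_s=e_s$. The chains $Y_j=Z+je_1+ku\mathbf 1_{\{j>kL/2\}}$ converge to it. All their slices are rigid except one, for which $\delta/k\to\sqrt2|u|$. Their energy is $f(k)+o(1)$. This slice is itself a block, so $\Elim\le3$.

We show that every sequence converging to this limit has $\limsup_kkE^{(k)}\ge5$. We may assume that this upper limit is less than $6$. For large $k$, all slices except at most one, say $P_{j_k}$, then satisfy $k\delta_j^2\le3$. Hence $|c_{j+1}-c_j|\le C$ unless $j_k\in\{j,j+1\}$. By Proposition~\ref{prop:comp}, $c^{(k)}/k\to y$ in measure. This forces the exceptional slice to exist, with $j_k/k\to L/2$ and $(c_{j_k+1}-c_{j_k-1})/k\to u$. Its two layers lie within $C$ of $c_{j_k-1}$ and $c_{j_k+1}$, respectively. So $\delta_{j_k}/k\to\sqrt2|u|$, and
\[
kE^{(k)}(\yk)\ge f(k)-o(1).
\]
Thus there is no recovery sequence. In fact, the lower and upper $\Gamma$-limits differ, so no other choice of $\ph$ would help.
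\end{example}

\begin{example}[kinks belong to the partition]\label{ex:kink}
Put $f_k(\vec y)=1$ if two atoms in the same layer of the cell are at distance at least $k^{3/4}$, and $f_k(\vec y)=3$ otherwise. Then $W^{(k)}_{\rm cell}=\min\{d^2,f_k/k\}$ satisfies (W1)--(W9) with $M_k=k^{-1/4}$.

Consider a continuous rod made of two straight untwisted pieces that meet at a kink. A block of three layers, with one atom of the middle layer pulled far away, shows that $\Elim\le2$.

Suppose that a recovery sequence had $k\partial_s\ybk\to d_s$ in $L^2$ on a neighbourhood of the kink. The integrals of $|k\partial_s\ybk|^2$ over single slices would then tend to zero uniformly there. So the layers there would have diameter $o(\sqrt k)$, and $f_k=3$ on the corresponding slices. As the total energy is eventually below $3$, these slices would all have $w_k=k\delta_j^2$. The proof of Proposition~\ref{prop:comp} would then show that $R$ is $H^1$ across the kink, a contradiction.
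\end{example}

\section{Discussion}

Hypotheses (W4) and (W9) enter only in Proposition~\ref{prop:crack}, and they have different tasks. Monotonicity compares the energies of one atomic configuration at two lattice spacings. However, a fixed macroscopic opening $u$ corresponds to the atomic opening $ku$, which changes with $k$. Some control of the interactions at large distances is therefore needed, and (W9) supplies it. By Theorem~\ref{thm:main}(iii), any other condition that yields attainability would give $\Gamma$-convergence as well.

The argument depends on the cross section having a fixed number of atoms. The constants in \eqref{eq:rig} deteriorate as this number grows, so the method does not apply to thicker rods or to plates.

\begin{thebibliography}{FJM02}
\bibitem[BC07]{BC} A.~Braides and M.~Cicalese. Surface energies in nonconvex discrete systems. \emph{Math. Models Methods Appl. Sci.} 17 (2007), 985--1037.
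\bibitem[DHJ23]{DHJ} P.~Dondl, C.~A. Hounkpe and M.~Jesenko. $\Gamma$-convergence of a discrete Kirchhoff rod energy. arXiv:2306.10936.
\bibitem[EGW16]{EGW} M.~I. Espa\~nol, D.~Golovaty and J.~P. Wilber. Euler elastica as a $\Gamma$-limit of discrete bending energies of one-dimensional chains of atoms. arXiv:1604.07879.
\bibitem[FJM02]{FJM} G.~Friesecke, R.~D. James and S.~M\"uller. A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity. \emph{Comm. Pure Appl. Math.} 55 (2002), 1461--1506.
\bibitem[FKZ24]{FKZ} M.~Friedrich, L.~Kreutz and K.~Zemas. Derivation of effective theories for thin 3D nonlinearly elastic rods with voids. \emph{Math. Models Methods Appl. Sci.} 34 (2024), 723--777.
\bibitem[FM92]{FM} I.~Fonseca and S.~M\"uller. Quasi-convex integrands and lower semicontinuity in $L^1$. \emph{SIAM J. Math. Anal.} 23 (1992), 1081--1098.
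\bibitem[MM03]{MM} M.~G. Mora and S.~M\"uller. Derivation of the nonlinear bending-torsion theory for inextensible rods by $\Gamma$-convergence. \emph{Calc. Var. Partial Differential Equations} 18 (2003), 287--305.
\bibitem[Sch17]{S17} B.~Schmidt. A Griffith--Euler--Bernoulli theory for thin brittle beams derived from nonlinear models in variational fracture mechanics. \emph{Math. Models Methods Appl. Sci.} 27 (2017), 1685--1726.
\bibitem[SSZ11]{SSZ} L.~Scardia, A.~Schl\"omerkemper and C.~Zanini. Boundary layer energies for nonconvex discrete systems. \emph{Math. Models Methods Appl. Sci.} 21 (2011), 777--817.
\bibitem[SZ23a]{SZa} B.~Schmidt and J.~Zeman. A continuum model for brittle nanowires derived from an atomistic description by $\Gamma$-convergence. \emph{Calc. Var. Partial Differential Equations} 62 (2023), article 243. arXiv:2208.04195.
\bibitem[SZ23b]{SZb} B.~Schmidt and J.~Zeman. A bending-torsion theory for thin and ultrathin rods as a $\Gamma$-limit of atomistic models. \emph{Multiscale Model. Simul.} 21 (2023). arXiv:2208.04199.
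\bibitem[Zem23]{Zem} J.~Zeman. \emph{Discrete-to-continuum limits for thin rods undergoing elastic deformation or brittle fracture.} Dissertation, University of Augsburg, 2023.
\end{thebibliography}
\end{document}
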